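# A short proof of the universal properties of global spaces and global spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brink and Lenz proved that, for compact Lie groups, global spectra form the free representation stable globally presentable global ∞-category. We give a short proof of this theorem, including its idempotent and symmetric monoidal forms, and of the unstable theorem on which it rests. The unstable equivalence is the functor corepresented by the point. The universal functor out of global spectra is a single left Kan extension from genuine equivariant spectra.

## 1. Statements

Groups are compact Lie groups, homomorphisms are continuous, and "category" means ∞-category.

Let $\mathbf{Hom}(K,G)$ be the topological groupoid whose objects form the set of homomorphisms $\beta\colon K\to G$, and whose morphisms $\beta\to\beta'$ form the space of $g\in G$ with $\beta'=g\beta g^{-1}$. The nerves of these groupoids are the mapping spaces of the category $\mathrm{Glo}$. The trivial group $e$ is terminal. A *global category* is a functor $\mathrm{Glo}^{\mathrm{op}}\to\mathrm{CAT}$. The basic example is
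$$\mathcal P(G)=\mathrm{PSh}(\mathrm{Glo})_{/G}\simeq\mathrm{PSh}(\mathrm{Glo}_{/G}).$$

A topological category $\mathbf C$ gives a global category $G\mapsto N(G\mathbf C)$ of continuous $G$-objects. Localizing fiberwise gives the four global categories of [BL]:

| | objects over $G$ | maps inverted |
|---|---|---|
| $\mathcal S$ | $G$-spaces | $G$-weak equivalences |
| $\mathcal S_{\mathrm{gl}}$ | orthogonal $G$-spaces | $G$-global equivalences, see (M1) |
| $\mathrm{Sp}$ | cofibrant orthogonal $G$-spectra | $G$-equivalences: isomorphisms on $\pi_*^H$ for all closed $H\le G$ |
| $\mathrm{Sp}_{\mathrm{gl}}$ | orthogonal $G$-spectra | $G$-global equivalences: isomorphisms on $\pi_*^K\alpha^*$ for all $\alpha\colon K\to G$ |

For global categories and functors, *cocomplete*, *cocontinuous* and *presentable* have their parametrized meaning, recalled in (P1). The ordinary notions are called *fiberwise*.

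**Theorem A.** *There is an equivalence $\mathcal S_{\mathrm{gl}}\simeq\mathcal P$, and the box product derives to the cartesian product. Thus $\mathcal S_{\mathrm{gl}}$ is presentable and is the free cocomplete global category on its terminal object $\ast$.*

Every cocomplete global category $\mathcal D$ is therefore tensored over $\mathcal S_{\mathrm{gl}}$, and, through constant orthogonal spaces, over $\mathcal S$. It is *representation stable* if each $\mathcal D(G)$ is pointed and
$$\Sigma^Vd=\operatorname{cofib}\big(\{\infty\}\otimes d\to S^V\otimes d\big)$$
is an autoequivalence of $\mathcal D(G)$ for every $G$-representation $V$. Taking $V=\mathbb R$ shows that each $\mathcal D(G)$ is then stable.

**Theorem B (main theorem).**

1. *$\mathrm{Sp}_{\mathrm{gl}}$ is presentable and representation stable. For every representation stable cocomplete $\mathcal D$, evaluation at the sphere is an equivalence of global categories*
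$$\mathrm{ev}_{\mathbb S}\colon\underline{\mathrm{Fun}}^{\mathrm{cc}}(\mathrm{Sp}_{\mathrm{gl}},\mathcal D)\xrightarrow{\ \sim\ }\mathcal D .$$
2. *$(\mathrm{Sp}_{\mathrm{gl}},\mathbb S)$ is an idempotent algebra in cocomplete global categories. Its modules are exactly the representation stable ones.*
3. *The derived smash product is the unique presentably symmetric monoidal structure on $\mathrm{Sp}_{\mathrm{gl}}$ with unit $\mathbb S$. It makes $\mathrm{Sp}_{\mathrm{gl}}$ the initial representation stable commutative algebra in cocomplete global categories.*

The analogues for $\mathcal S$ and $\mathrm{Sp}$ follow in §7.

### Previous work

These theorems are due to Brink and Lenz [BL], whose proof is the only one I know for compact Lie groups. For finite groups, Theorem A is due to Cnossen, Lenz and Linskens [CLL1]. The characterization by representation stability, suggested by Gepner and Nikolaus, was proved for finite groups by Linskens [Li]. His argument uses partially lax limits over an orbital base category, and $\mathrm{Glo}$ is not orbital.

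To prove Theorem A, Brink and Lenz establish Quillen equivalences between slice categories. They then build the comparison functor on unstraightenings and identify its effect on mapping spaces. To prove Theorem B, they

* construct an abstract parametrized stabilization,
* construct a $G$-global model structure on orthogonal $G$-spectra,
* introduce a second model, by spectrum objects in orthogonal spaces, and compare it with the first,
* analyze adjoints between functor categories out of that second model.

### What is new

The proofs below use none of these constructions and no result of [BL]. They rest on two new arguments.

* The equivalence in Theorem A is the parametrized functor $\mathrm{Map}(\ast,-)$, so no coherence data has to be constructed. The check reduces to the classical formula for the fixed points of a free quotient.
* The functor $\mathrm{Sp}_{\mathrm{gl}}\to\mathcal D$ classified by $d\in\mathcal D(e)$ is a left Kan extension from compact equivariant spectra. Parametrized colimits can be compared one group at a time (Lemma 5.2). Its cocontinuity therefore reduces to the fact that suspension spectra commute with passage to underlying equivariant objects.

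The idea of assembling global spectra from equivariant ones comes from Linskens, Nardin and Pol [LNP] and from [Li], although their lax limit theorems are not used. From [BL] I take the definitions, the embeddings $c$ and $j$ below, and the device of testing Beck–Chevalley maps on suspension spectra. The applications to Thom spectra in [BL] are not treated here.

## 2. Quoted results

### Parametrized category theory

The following hold over any small base category.

**(P1)** [MW1, §§3.2, 4.3, 5.2, 5.4]. A global category extends uniquely to a limit-preserving functor on $\mathrm{PSh}(\mathrm{Glo})^{\mathrm{op}}$.

* It is cocomplete if and only if its fibers are cocomplete, restrictions preserve colimits, and for each map $f$ of presheaves $f^*$ has a left adjoint $f_!$ satisfying base change. It is presentable if moreover its fibers are presentable.
* A functor is cocontinuous if and only if it is fiberwise cocontinuous and commutes with all $f_!$.
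* A functor is a left adjoint if and only if it has fiberwise right adjoints that commute with restrictions.
* Colimits in functor categories $\underline{\mathrm{Fun}}(\mathcal K,\mathcal D)$ are pointwise.

**(P2)** [MW1, 6.3.5–6.3.7]. Let $i\colon\mathcal A\to\mathcal C$ be a global functor with $\mathcal A$ small and $\mathcal C$ locally small, and let $\mathcal D$ be cocomplete. Restriction of $\mathcal D$-valued functors along $i$ has a left adjoint $i_!$, which is fully faithful if $i$ is. For $Y\in\mathcal C(G)$, the object $(i_!E)(Y)$ is the $\mathrm{Glo}_{/G}$-parametrized colimit of $E$ over the comma category
$$\mathcal A_{/Y}\colon\quad(\alpha\colon H\to G)\longmapsto\mathcal A(H)\times_{\mathcal C(H)}\mathcal C(H)_{/\alpha^*Y}.$$

**(P3)** [MW1, 7.1.1]. For cocomplete $\mathcal D$, left Kan extension along $\{\ast\}\subset\mathcal P$ is an equivalence $\mathcal D\simeq\underline{\mathrm{Fun}}^{\mathrm{cc}}(\mathcal P,\mathcal D)$. We write it $d\mapsto-\otimes d$.

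**(P4)** [MW2, §2.6]. Cocomplete global categories form a closed symmetric monoidal category with unit $\mathcal P$ and internal hom $\underline{\mathrm{Fun}}^{\mathrm{cc}}$. The tensor product classifies bifunctors that are fiberwise cocontinuous in each variable and satisfy the projection formulas. The algebra structure on the unit is the cartesian product.

### Point-set homotopy theory

We localize topological nerves and underlying ordinary categories interchangeably [HA, 1.3.4.7]. Write $\mathbf L$ and $\mathbf O$ for the indexing categories of orthogonal spaces and orthogonal spectra.

For each $G$ choose faithful representations $V_0\subset V_1\subset\cdots$ exhausting a complete universe, with $V_0^G\ne0$. For an orthogonal $G$-space $X$, form the mapping telescope with its diagonal action, and its fixed points:
$$tX=\operatorname{tel}_nX(V_n),\qquad\Phi^GX=(tX)^G .$$

**(M1)** [Ba, §3 and Appendix A]. A map $f$ of orthogonal $G$-spaces is a $G$-global equivalence if and only if $t\alpha^*f$ is a $K$-weak equivalence for all $\alpha\colon K\to G$. Equivalently, all $\Phi^K\alpha^*f$ are weak equivalences. These maps are the weak equivalences of a topological model structure with the following properties.

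* The orthogonal $G$-space $\mathbf L(V,-)$ is cofibrant for faithful $V$. It is equivalent to $\ast$ by [S1, 1.1.21].
* A map $X\to Y$ is a fibration if and only if, for all $K\to G$ and faithful $K$-representations $V\subset W$, the map $X(V)^K\to Y(V)^K$ is a Serre fibration and forms a homotopy cartesian square with $X(W)^K\to Y(W)^K$.
* Both $\boxtimes$ and $\times$ preserve $G$-global equivalences, and the canonical map $X\boxtimes Y\to X\times Y$ is one.

**(M2)** [S1, B.17]. Let $M$ be a closed smooth $(K\times H)$-manifold on which $H$ acts freely. For $\beta\colon K\to H$, let $M^\beta$ be the fixed points of the graph of $\beta$, and let $C(\beta)\le H$ be the centralizer of its image. The projection induces a homeomorphism
$$\coprod_{[\beta]}M^\beta/C(\beta)\cong(M/H)^K,$$
where $[\beta]$ runs over conjugacy classes.

**(M3)** [S1, §3.1], [S2, Appendix A]. Orthogonal $G$-spectra, with the h-cofibrations and either the $G$-equivalences or the $G$-global equivalences, form a stable cocomplete cofibration category. By [Ci, §§7.5, 7.7] both localizations are stable and cocomplete, with sums given by wedges and cofibers by mapping cones. Homotopy groups take these to direct sums and long exact sequences.

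**(M4)** [DHLPS, Chapter 1]. The $G$-equivalences belong to a monoidal model structure, for which all restrictions $\alpha^*$ and the suspension spectrum functor $\Sigma^\infty_+$ are left Quillen. The suspension spectra of orbits are compact generators of $\mathrm{Sp}(G)$.

**(M5)** (Stolz; see [S1, 3.5.10].) Smashing with a flat orthogonal $G$-spectrum preserves $G$-equivalences. Flatness is recalled in §4.

**(M6)** [GM, Appendix C]. For each fixed $G$, the functor $\Sigma^\infty\colon\mathcal S(G)_*\to\mathrm{Sp}(G)$ is the initial map in $\mathrm{CAlg}(\mathrm{Pr}^L)$ that makes all representation spheres invertible.

## 3. Global spaces

Let $cZ$ be the constant orthogonal $G$-space on a $G$-space $Z$.

**Lemma 3.1.**

(a) *For $\alpha\colon H\to G$, the functor $\alpha^*\colon\mathcal S_{\mathrm{gl}}(G)\to\mathcal S_{\mathrm{gl}}(H)$ has a left adjoint $\alpha_!$, given on cofibrant objects by $G\times_H-$. In particular $\alpha_!\ast\simeq G\times_H\mathbf L(V,-)$ for any faithful $H$-representation $V$.*

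(b) *$\Phi^G$ models $\mathrm{Map}(\ast,-)$. The functors $\Phi^K\alpha^*\colon\mathcal S_{\mathrm{gl}}(G)\to\mathrm{Spc}$ preserve colimits and are jointly conservative.*

(c) *$c\colon\mathcal S(G)\to\mathcal S_{\mathrm{gl}}(G)$ is fully faithful, with right adjoint $t$.*

*Proof.* (a) By (M1), $\alpha^*$ preserves fibrations and weak equivalences.

(b) For fibrant $X$, the map $X(V_0)\to tX$ is a $G$-weak equivalence. Moreover $X(V_0)^G$ is the space of maps to $X$ from the cofibrant replacement $\mathbf L(V_0,-)$ of $\ast$. This proves the first claim. The functors $\Phi^K\alpha^*$ preserve disjoint unions and double mapping cylinders, hence homotopy colimits. They are jointly conservative by (M1).

(c) The functor $Z\mapsto\mathbf L(V_0,-)\times Z$ is weakly equivalent to $c$. It is left Quillen, with right adjoint $X\mapsto X(V_0)$, whose derived functor is $t$. The derived unit is a section of the weak equivalence $t(\mathbf L(V_0,-)\times Z)\to Z$. ∎

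Let $\Gamma\colon\mathcal S_{\mathrm{gl}}\to\mathcal P$ be the global functor corepresented by $\ast$ [Ma, §4.7]. Thus
$$(\Gamma X)(\alpha\colon K\to G)=\mathrm{Map}(\ast,\alpha^*X)\simeq\Phi^K\alpha^*X .$$
It preserves $\ast$, and by the Yoneda lemma it induces equivalences
$$\mathrm{Map}(\ast,X)\xrightarrow{\sim}\mathrm{Map}(\ast,\Gamma X).\tag{1}$$

**Lemma 3.2.** *Let $p\colon H\to e$, and let $X=\alpha_!\ast$ for some homomorphism $\alpha\colon L\to H$. Then the Beck–Chevalley map $p_!\Gamma X\to\Gamma p_!X$ is an equivalence.*

*Proof.* In any global category $\mathcal C$, a map $\eta\colon X\to p^*Y$ gives for each $q\colon K\to e$ a cocone
$$\{\beta^*X\to\beta^*p^*Y=q^*Y\}_{\beta\in\mathrm{Map}(K,H)}\tag{2}$$
in $\mathcal C(K)$. Global functors preserve these cocones.

In $\mathcal P$, the functor $p_!$ forgets the map to $H$. Here $\mathrm{Map}(\ast,\beta^*X)$ is the fiber of $(p_!X)(K)\to\mathrm{Map}(K,H)$ over $\beta$, and $\mathrm{Map}(\ast,q^*Y)=Y(K)$. A space is the colimit of its fibers. So the adjunct $p_!X\to Y$ of $\eta$ is an equivalence exactly when $\mathrm{Map}(\ast,-)$ takes every cocone (2) to a colimit cocone.

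By (1) and Lemma 3.1(b), it therefore suffices to show that $\Phi^K$ takes the cocone (2) of the unit $X\to p^*p_!X$ in $\mathcal S_{\mathrm{gl}}$ to a colimit cocone.

Represent $X$ by the cofibrant object $H\times_L\mathbf L(V,-)$. The unit is then the projection $X\to X/H$. The global structure on $N(H\mathbf C)$ is by definition the nerve of composition, $\mathbf{Hom}(K,H)\times H\mathbf C\to K\mathbf C$. Hence (2) is the nerve of the strict cocone $\beta^*X\to X/H$ on the topological groupoid $\mathbf{Hom}(K,H)$. This groupoid has one component for each conjugacy class $[\beta]$, with automorphism group $C(\beta)$.

Put $M_n=X(V_n)$, using the representations chosen for $K$. Applying $\Phi^K$ to the cocone gives the telescope of the cocones $M_n^\beta\to(M_n/H)^K$. So it suffices to show that
$$\coprod_{[\beta]}(M_n^\beta)_{hC(\beta)}\longrightarrow(M_n/H)^K$$
is a weak equivalence for each $n$. Since $V$ is faithful, $M_n=H\times_L\mathbf L(V,V_n)$ is a closed smooth $(K\times H)$-manifold with free $H$-action. The homotopy orbits are therefore the strict orbits, and (M2) finishes the proof. ∎

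**Proof of Theorem A.** Let $\alpha\colon H\to G$ and $p\colon G\to e$, and consider the Beck–Chevalley maps
$$p_!\alpha_!\Gamma\ast\longrightarrow p_!\Gamma\alpha_!\ast\longrightarrow\Gamma p_!\alpha_!\ast .$$
The second map and the composite are equivalences by Lemma 3.2. Since $p_!$ is conservative on $\mathcal P(G)$, the map $\alpha_!\ast\to\Gamma\alpha_!\ast$ is an equivalence. By adjunction and (1), it follows that
$$\Gamma\colon\mathrm{Map}(\alpha_!\ast,X)\to\mathrm{Map}(\Gamma\alpha_!\ast,\Gamma X)$$
is an equivalence for all $X\in\mathcal S_{\mathrm{gl}}(G)$.

The objects $\alpha_!\ast$ of $\mathcal P(G)$ are the representable presheaves, and $\mathcal S_{\mathrm{gl}}(G)$ is cocomplete. So $\Gamma_G$ has a left adjoint whose unit is invertible on representables. By Lemma 3.1(b), $\Gamma_G$ preserves colimits, so the unit is invertible everywhere. By the same lemma $\Gamma_G$ is conservative, so it is an equivalence.

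The statement about $\boxtimes$ follows from (M1), and the universal property is (P3). ∎

## 4. Suspension spectra

Recall from [S1, §4.1] the adjunction between orthogonal spaces and orthogonal spectra given by
$$(\Sigma^\bullet_+X)(V)=S^V\wedge X(V)_+,\qquad(\Omega^\bullet Y)(V)=\Omega^VY(V).$$
The left adjoint is strong symmetric monoidal, and $\Sigma^\bullet_+c=\Sigma^\infty_+$.

**Lemma 4.1.** *There are natural isomorphisms $\pi_*^H(\Sigma^\bullet_+X)\cong\pi_*^H(\Sigma^\infty_+tX)$ for $H\le G$, and $\pi_0\Phi^G\Omega^\bullet Y\cong\pi_0^GY$. The two functors descend to an adjunction of global categories*
$$\Sigma^\bullet_+\colon\mathcal S_{\mathrm{gl}}\rightleftarrows\mathrm{Sp}_{\mathrm{gl}}\colon\Omega^\bullet .$$

*Proof* (as in [S1, §4.1]). Cofinality of the diagonal and compactness of spheres give
$$\pi_k^H(\Sigma^\bullet_+X)\cong\operatorname*{colim}_{m,n}\,[S^{V_m+k},S^{V_m}\wedge X(V_n)_+]^H\cong\pi_k^H(\Sigma^\infty_+tX).$$
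The space $\Phi^G\Omega^\bullet Y$ is a telescope of loop spaces and loop maps, with homotopy groups $\pi_k^GY$ for $k\ge0$.

The functor $\Sigma^\infty_+$ takes equivariant weak equivalences to levelwise ones. Applying the two computations after every restriction therefore shows that $\Sigma^\bullet_+$ and $\Omega^\bullet$ preserve $G$-global equivalences. The adjunction commutes strictly with restrictions, so (P1) applies. ∎

To derive the monoidal structures, call an orthogonal $G$-space or $G$-spectrum *flat* if it is a retract of a cell complex with cells
$$\mathbf L(V,-)\times_{O(V)}(A\times D^n)\qquad\text{or}\qquad\mathbf O(V,-)\wedge_{O(V)}(A\times D^n)_+,$$
where $A$ is an orbit of $O(V)\times G$. For spectra this is the notion of [S1, §3.5], and it includes the cofibrant spectra of (M4). The small object argument gives functorial flat replacements that are $(O(V)\times G)$-weak equivalences at each level $V$. In particular they are $G$-global equivalences.

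Flat objects are closed under restrictions, under $\boxtimes$ or $\wedge$, and under $\Sigma^\bullet_+$. Indeed, on cells these operations replace the orbit $A$ by its restriction, by a space induced from a product of two orbits, and by $S^V\wedge A_+$. These are finite equivariant CW complexes by Illman's theorem [Il].

By (M1), (M4) and (M5), localizing the cofibrant and the flat objects now gives a commutative square of symmetric monoidal global functors
$$\begin{array}{ccc}\mathcal S&\xrightarrow{\ \ c\ \ }&\mathcal S_{\mathrm{gl}}\\[2pt]{\scriptstyle\Sigma^\infty_+}\big\downarrow&&\big\downarrow{\scriptstyle\Sigma^\bullet_+}\\[2pt]\mathrm{Sp}&\xrightarrow{\ \ j\ \ }&\mathrm{Sp}_{\mathrm{gl}}.\end{array}\tag{3}$$
Here $j$ is induced by the inclusion of cofibrant spectra. It is well defined because, by (M4), a $G$-equivalence between cofibrant spectra is a $G$-global equivalence.

Let $U\colon\mathrm{Sp}_{\mathrm{gl}}(G)\to\mathrm{Sp}(G)$ be the further localization at the $G$-equivalences. Like $t$, it is defined only fiberwise and does not commute with all restrictions.

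**Lemma 4.2.** *For each $G$, the functor $j$ is fully faithful with right adjoint $U$, and $U$ preserves colimits. The mate $\Sigma^\infty_+t\to U\Sigma^\bullet_+$ of (3) is an equivalence.*

*Proof.* Functorial cofibrant replacement gives an equivalence $Uj\simeq\mathrm{id}$ and a transformation $\epsilon\colon jU\to\mathrm{id}$ with $U\epsilon$ and $\epsilon j$ invertible. This proves the first claim. By (M3), $U$ preserves colimits.

The mate is the composite
$$\Sigma^\infty_+tX\xrightarrow{\sim}Uj\Sigma^\infty_+tX\simeq U\Sigma^\bullet_+ctX\longrightarrow U\Sigma^\bullet_+X .$$
By Lemma 3.1(c), $t$ inverts the counit $ctX\to X$. By Lemma 4.1, so does $U\Sigma^\bullet_+$. ∎

**Lemma 4.3.** *$\mathrm{Sp}_{\mathrm{gl}}$ is presentably symmetric monoidal and representation stable, and $\Sigma^\bullet_+$ is cocontinuous. If $\mathcal D$ is cocomplete with stable fibers, then:*

(a) *A fiberwise cocontinuous $F\colon\mathrm{Sp}_{\mathrm{gl}}\to\mathcal D$ is cocontinuous if $F\Sigma^\bullet_+$ is.*

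(b) *A transformation between cocontinuous functors $\mathrm{Sp}_{\mathrm{gl}}\to\mathcal D$ is invertible if it is invertible at $\mathbb S$.*

*Proof.* By (M3), each $\mathrm{Sp}_{\mathrm{gl}}(G)$ is stable and cocomplete. Restrictions and smashing with a flat spectrum preserve wedges and mapping cones, hence colimits. By Lemma 4.1, $\Sigma^\bullet_+\alpha_!\ast$ corepresents $\pi_0^H\alpha^*$ for $\alpha\colon H\to G$. These objects are therefore compact generators (compare [S2, A.19]), and $\mathrm{Sp}_{\mathrm{gl}}(G)$ is presentable.

Now let $B$ be any presheaf on $\mathrm{Glo}$. Then $\mathrm{Sp}_{\mathrm{gl}}(B)=\lim_{G\to B}\mathrm{Sp}_{\mathrm{gl}}(G)$ is stable and presentably symmetric monoidal. The adjunction of Lemma 4.1 extends to it, and both adjoints commute with every $f^*$. The functors $Y\mapsto\Omega^\bullet(Y[n])$ for $n\in\mathbb Z$ are jointly conservative. This has two consequences.

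* Suspension spectra generate $\mathrm{Sp}_{\mathrm{gl}}(B)$ under colimits and shifts.
* Each $f^*$ preserves limits, because it does so on $\mathcal S_{\mathrm{gl}}\simeq\mathcal P$.

By the second point, $f^*$ has a left adjoint $f_!$. Passing to left adjoints in $f^*\Omega^\bullet\simeq\Omega^\bullet f^*$ gives $f_!\Sigma^\bullet_+\simeq\Sigma^\bullet_+f_!$.

By the first point, the base change maps and the projection maps $f_!(Y\wedge f^*Y')\to f_!Y\wedge Y'$ may be tested on suspension spectra. There they are the images under $\Sigma^\bullet_+$ of the corresponding equivalences in $\mathcal P$. So $\mathrm{Sp}_{\mathrm{gl}}$ is presentably symmetric monoidal and $\Sigma^\bullet_+$ is cocontinuous. Testing $f_!F\to Ff_!$ in the same way proves (a). For (b), the transformation is invertible on suspension spectra by (P3), hence everywhere.

Finally, $\Sigma^\bullet_+$ is a map of commutative algebras out of the unit of (P4). So the canonical $\mathcal S_{\mathrm{gl}}$-module structure on $\mathrm{Sp}_{\mathrm{gl}}$ is the one given by $\Sigma^\bullet_+$. In particular, $\Sigma^V$ is smashing with the invertible object $j(\Sigma^\infty S^V)$. ∎

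## 5. Two formal lemmas

Let $\mathrm{CAT}^{\mathrm{cc}}$ be the category of ordinary cocomplete categories with Lurie's tensor product. Give $\mathcal V=\mathrm{Fun}(\mathrm{Glo}^{\mathrm{op}},\mathrm{CAT}^{\mathrm{cc}})$ the pointwise tensor product.

By (P4), the forgetful functor from cocomplete global categories to $\mathcal V$ is lax symmetric monoidal. Hence every cocomplete global category is an $\mathcal S_{\mathrm{gl}}$-module in $\mathcal V$, and so an $\mathcal S$-module via $c$. Every cocontinuous functor is $\mathcal S$-linear. So is $j$, because (3) is a square of commutative algebras in $\mathcal V$.

**Lemma 5.1.** *Let $\mathcal D$ be an $\mathcal S$-module in $\mathcal V$ with pointed fibers and all $\Sigma^V$ invertible. For $d\in\mathcal D(e)$ there is, up to equivalence, exactly one $\mathcal S$-linear functor $E_d\colon\mathrm{Sp}\to\mathcal D$ with $E_d\mathbb S\simeq d$.*

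*Proof.* This is Robalo's argument [Ro, §2.1]. Fix $G$, and let $M\subset\mathcal S(G)_*$ be the symmetric monoidal ∞-groupoid of representation spheres. By (M6),
$$\mathrm{Sp}(G)\simeq\mathrm{PSh}(M^{\mathrm{gp}})\otimes_{\mathrm{PSh}(M)}\mathcal S(G)_* .$$
Being pointed, $\mathcal D(G)$ is a module over the idempotent $\mathcal S(G)$-algebra $\mathcal S(G)_*=\mathrm{Spc}_*\otimes\mathcal S(G)$. Therefore
$$\mathrm{Sp}(G)\otimes_{\mathcal S(G)}\mathcal D(G)\simeq\mathrm{PSh}(M^{\mathrm{gp}})\otimes_{\mathrm{PSh}(M)}\mathcal D(G).$$

A $\mathrm{PSh}(M)$-module is a functor $BM\to\mathrm{CAT}^{\mathrm{cc}}$, where $BM$ is the one-object category. The base change on the right is left Kan extension along the localization $BM\to BM^{\mathrm{gp}}$. This does not change a functor that inverts all morphisms. So $\mathcal D\to\mathrm{Sp}\otimes_{\mathcal S}\mathcal D$ is an equivalence.

The case $\mathcal D=\mathrm{Sp}$ shows that $\mathrm{Sp}\otimes_{\mathcal S}-$ is a localization of the category of $\mathcal S$-modules [HA, §4.8.2]. Our $\mathcal D$ is local, so
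$$\mathrm{Map}_{\mathcal S}(\mathrm{Sp},\mathcal D)\simeq\mathrm{Map}_{\mathcal S}(\mathcal S,\mathcal D)\simeq\mathcal D(e)^\simeq.\qquad∎$$

*Remark on size.* Since $\mathcal D(G)$ need not be presentable, we used two standard facts about $\mathrm{CAT}^{\mathrm{cc}}$.

First, $\mathrm{Pr}^L$ is closed in it under tensor products [HA, 4.8.1.15] and small colimits. For the latter, take $\kappa$ large. A cocone on a small diagram $(\mathcal C_i)$ in $\mathrm{Pr}^L$ is then a functor on the small category $\operatorname{colim}\mathcal C_i^\kappa$ that takes a given set of cocones to colimits. Such functors are classified by an accessible localization of presheaves.

Second, a pointed cocomplete $\mathcal M$ is a module over the idempotent algebra $\mathrm{Spc}_*$ of [HA, 4.8.2.11]. Indeed, $\mathrm{Fun}^{\mathrm{cc}}(\mathrm{Spc}_*,\mathcal M)\simeq\mathcal M_{/\emptyset}\simeq\mathcal M$.

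For the second lemma, let $T$ be a small category with terminal object $1$, and let $\mathcal D$ be a cocomplete $T$-category. A *diagram* is a $T$-functor $\delta\colon\mathcal K\to\mathcal D$ with $\mathcal K$ small, and maps of diagrams are functors over $\mathcal D$. A diagram has a parametrized colimit $|\delta|\in\mathcal D(1)$. For each $A\in T$, the functor $\delta_A\colon\mathcal K(A)\to\mathcal D(A)$ also has an ordinary colimit $|\delta_A|$.

**Lemma 5.2.** *Let $I$ be small and let $i\mapsto\delta^i$ be an $I^\triangleright$-indexed system of diagrams. If $i\mapsto|\delta^i_A|$ is a colimit cocone for every $A$, then so is $i\mapsto|\delta^i|$. In particular, a map of diagrams that induces equivalences on all ordinary colimits induces one on parametrized colimits.*

*Proof.* The end formula [GHN, 5.1], applied to all $\mathcal K\times[n]$, gives
$$\mathrm{Fun}_T(\mathcal K,\mathcal D)\simeq\lim_{u\colon A'\to A}\mathrm{Fun}(\mathcal K(A),\mathcal D(A')),$$
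a limit over the twisted arrow category. Let $x\in\mathcal D(1)$, with restrictions $x_{A'}$. Taking mapping spaces gives, naturally in $\delta$,
$$\mathrm{Map}(|\delta|,x)\simeq\lim_u\mathrm{Nat}(u^*\delta_A,\operatorname{const}x_{A'}).$$
Since $u^*$ preserves colimits, the term at $u$ is $\mathrm{Map}(u^*|\delta_A|,x_{A'})$. By hypothesis, each term takes our system to a limit cone. Hence so does the limit of the terms. The last statement is the case $I=[0]$. ∎

## 6. Proof of Theorem B

Let $\mathcal S^\omega\subset\mathcal S$ and $\mathrm{Sp}^\omega\subset\mathrm{Sp}$ consist of the fiberwise compact objects. Restrictions take orbits to finite complexes [Il], so these are small global subcategories. The functor $\Sigma^\infty_+$ maps the first to the second. Write $c^\omega$ and $j^\omega$ for the restrictions of $c$ and $j$ to them.

Let $\mathcal D$ be cocomplete and representation stable, and let $d\in\mathcal D(e)$. Take $E_d$ from Lemma 5.1. It is fiberwise cocontinuous, and $E_d\Sigma^\infty_+\simeq(-\otimes d)\circ c$ by linearity. Define
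$$F_d=(j^\omega)_!\,E_d\colon\ \mathrm{Sp}_{\mathrm{gl}}\longrightarrow\mathcal D ,$$
where $E_d$ is restricted to $\mathrm{Sp}^\omega$.

**Step 1: $F_d$ is fiberwise cocontinuous.** For $Y\in\mathrm{Sp}_{\mathrm{gl}}(G)$, the object $F_dY$ is the parametrized colimit of $E_d$ over $\mathrm{Sp}^\omega_{/Y}$. By adjunction, the value of this comma category at $\alpha\colon H\to G$ is $\mathrm{Sp}(H)^\omega_{/U\alpha^*Y}$. Every $H$-spectrum is the colimit of the compact spectra over it. So the ordinary colimit at $\alpha$ is
$$E_d(U\alpha^*Y).\tag{4}$$
This preserves colimits in $Y$, since $\alpha^*$, $U$ and $E_d$ do. Now apply Lemma 5.2 with $T=\mathrm{Glo}_{/G}$.

**Step 2: $F_d\Sigma^\bullet_+\simeq-\otimes d$.** The square (3) gives a transformation of global functors
$$(c^\omega)_!(E_d\Sigma^\infty_+)\longrightarrow F_d\Sigma^\bullet_+.\tag{5}$$
At $X\in\mathcal S_{\mathrm{gl}}(G)$, it is the map of parametrized colimits induced by $\mathcal S^\omega_{/X}\to\mathrm{Sp}^\omega_{/\Sigma^\bullet_+X}$.

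Compute the ordinary colimits at $\alpha$ as in (4), using $c\dashv t$ for the source. The induced map is $E_d$ applied to the mate
$$\Sigma^\infty_+t\alpha^*X\to U\Sigma^\bullet_+\alpha^*X,$$
which is an equivalence by Lemma 4.2. So (5) is an equivalence by Lemma 5.2.

The source of (5) is $(c^\omega)_!(c^\omega)^*(-\otimes d)$. By Theorem A and (P3), the functor $-\otimes d$ is left Kan extended from $\{\ast\}$. Since $\ast\in\mathcal S^\omega$, it lies in the image of the fully faithful functor $(c^\omega)_!$. Hence the source of (5) is $-\otimes d$.

By Lemma 4.3(a), Steps 1 and 2 show that $F_d$ is cocontinuous. Step 2 also gives $F_d\mathbb S\simeq d$.

**Step 3: uniqueness.** Let $F\colon\mathrm{Sp}_{\mathrm{gl}}\to\mathcal D$ be cocontinuous with $F\mathbb S\simeq d$. The functor $Fj$ is $\mathcal S$-linear, so $Fj\simeq E_d$ by Lemma 5.1. The counit of Kan extension is thus a transformation
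$$F_d\simeq(j^\omega)_!(j^\omega)^*F\longrightarrow F .$$
It is invertible at $\mathbb S$ because $j^\omega$ is fully faithful. By Lemma 4.3(b) it is invertible.

**Step 4: part (1).** We have shown that $F\mapsto F\mathbb S$ is a bijection on equivalence classes, for every representation stable cocomplete target.

For any global category $\mathcal K$, the category $\underline{\mathrm{Fun}}(\mathcal K,\mathcal D)$ is such a target. Indeed, its colimits and zero objects are pointwise, and $\Sigma^V$ acts by composition with the automorphism $\Sigma^V$ of $\mathcal D|_{\mathrm{Glo}_{/G}}$. Apply the bijection to this target and exchange the variables. This shows that
$$\pi_0\mathrm{Map}\big(\mathcal K,\underline{\mathrm{Fun}}^{\mathrm{cc}}(\mathrm{Sp}_{\mathrm{gl}},\mathcal D)\big)\longrightarrow\pi_0\mathrm{Map}(\mathcal K,\mathcal D)$$
is bijective for all $\mathcal K$. By the Yoneda lemma in the homotopy category, $\mathrm{ev}_{\mathbb S}$ is an equivalence. The rest of part (1) is in Lemma 4.3.

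**Step 5: parts (2) and (3).** Let $\mathcal M$ be representation stable and cocomplete, and let $\mathcal E$ be any cocomplete global category. Then $\underline{\mathrm{Fun}}^{\mathrm{cc}}(\mathcal M,\mathcal E)$ is representation stable, for two reasons.

* Precomposition with $\mathrm{id}_{\mathcal M}\to0$ gives a natural map from every object to the initial object. So the initial object is terminal.
* Cocontinuous functors commute naturally with tensors. So $\Sigma^V$ acts by precomposition with the automorphism $\Sigma^V$ of $\mathcal M|_{\mathrm{Glo}_{/G}}$.

Part (1) now gives, for spaces of cocontinuous functors,
$$\mathrm{Map}(\mathrm{Sp}_{\mathrm{gl}}\otimes\mathcal M,\mathcal E)\simeq\mathrm{Map}\big(\mathrm{Sp}_{\mathrm{gl}},\underline{\mathrm{Fun}}^{\mathrm{cc}}(\mathcal M,\mathcal E)\big)\simeq\mathrm{Map}(\mathcal M,\mathcal E).$$
So $\mathbb S\otimes-\colon\mathcal M\to\mathrm{Sp}_{\mathrm{gl}}\otimes\mathcal M$ is an equivalence. The case $\mathcal M=\mathrm{Sp}_{\mathrm{gl}}$ proves idempotency, and the general case shows that representation stable categories are modules.

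Conversely, if $\mathcal M$ is a module, then the action of $\mathcal S(G)$ on $\mathcal M(G)$ extends to $\mathrm{Sp}(G)$ through $j$. So $\mathcal M$ is representation stable. This proves part (2).

An idempotent object has a unique commutative algebra structure with the given unit, and this algebra is initial among commutative algebras that are modules over it [HA, 4.8.2.9–4.8.2.10]. By Lemma 4.3 the smash product is such a structure. This proves part (3). ∎

## 7. The equivariant statements

Let $\mathcal P^{\mathrm{eq}}(G)\subset\mathcal P(G)$ be generated under colimits by the injective homomorphisms $\iota\colon H\to G$. *Equivariant* cocompleteness, cocontinuity and presentability are defined as in (P1), using $f_!$ only for $f$ in $\mathcal P^{\mathrm{eq}}$.

The injections are the right class of a factorization system on $\mathrm{Glo}$ [LNP, 6.13]. Hence, by [CLL2, 3.33, 4.11, 4.27], $\mathcal P^{\mathrm{eq}}$ is the free equivariantly cocomplete global category, and a fiberwise cocontinuous functor is equivariantly cocontinuous once it commutes with all $\iota_!$. Statement (P4) holds in this setting, with unit $\mathcal P^{\mathrm{eq}}$.

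**Corollary C.** *$\mathcal S$ is the free equivariantly cocomplete global category. Theorem B holds for $\mathrm{Sp}$, with cocompleteness, cocontinuity and presentability read in the equivariant sense.*

*Proof.* The functor $c$ is fully faithful and fiberwise cocontinuous. For a faithful $G$-representation $V$,
$$c(G/H)\simeq\mathbf L(V,-)\times G/H\cong G\times_H\mathbf L(V,-)\simeq\iota_!\ast .$$
Since orbits generate $\mathcal S(G)$, the functor $\Gamma c$ is an equivalence $\mathcal S\simeq\mathcal P^{\mathrm{eq}}$.

The image of $j$ is generated under fiberwise colimits and shifts by the objects $\Sigma^\bullet_+\iota_!\ast$. It is therefore closed under all $\iota_!$. If $f$ is a colimit of injections $\iota_k\colon H_k\to G$, then $f_!Y\simeq\operatorname{colim}_k(\iota_k)_!(Y|_{H_k})$. So the image is closed under all equivariant colimits. Thus $\mathrm{Sp}$ is equivariantly presentably symmetric monoidal and representation stable, and $\Sigma^\infty_+$ is equivariantly cocontinuous.

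Let $\mathcal D$ be equivariantly cocomplete and representation stable. The functor $E_d$ of Lemma 5.1 commutes with each $\iota_!$, because it does so on suspension spectra. Conversely, every equivariantly cocontinuous functor $\mathrm{Sp}\to\mathcal D$ is $\mathcal S$-linear. By Lemma 5.1, evaluation at $\mathbb S$ is therefore a bijection on equivalence classes. Steps 4 and 5 apply unchanged. ∎

## References

* [Ba] M. Barrero, *Operads in unstable global homotopy theory*, Algebr. Geom. Topol. 23 (2023); arXiv:2110.01674.
* [BL] E. Brink, T. Lenz, *Global ∞-categories and global Thom spectra*, arXiv:2608.28504.
* [Ci] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge Univ. Press, 2019.
* [CLL1] B. Cnossen, T. Lenz, S. Linskens, *Parametrized stability and the universal property of global spectra*, arXiv:2301.08240.
* [CLL2] B. Cnossen, T. Lenz, S. Linskens, *Partial parametrized presentability and the universal property of equivariant spectra*, arXiv:2307.11001.
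* [DHLPS] D. Degrijse, M. Hausmann, W. Lück, I. Patchkoria, S. Schwede, *Proper equivariant stable homotopy theory*, Mem. Amer. Math. Soc. 288 (2023).
* [GHN] D. Gepner, R. Haugseng, T. Nikolaus, *Lax colimits and free fibrations in ∞-categories*, Doc. Math. 22 (2017).
* [GM] D. Gepner, L. Meier, *On equivariant topological modular forms*, Compos. Math. 159 (2023); arXiv:2004.10254.
* [HA] J. Lurie, *Higher Algebra*, 2017.
* [Il] S. Illman, *The equivariant triangulation theorem for actions of compact Lie groups*, Math. Ann. 262 (1983).
* [Li] S. Linskens, *Globalizing and stabilizing global ∞-categories*, arXiv:2401.02264.
* [LNP] S. Linskens, D. Nardin, L. Pol, *Global homotopy theory via partially lax limits*, arXiv:2206.01556.
* [Ma] L. Martini, *Yoneda's lemma for internal higher categories*, arXiv:2103.17141.
* [MW1] L. Martini, S. Wolf, *Colimits and cocompletions in internal higher category theory*, arXiv:2111.14495.
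* [MW2] L. Martini, S. Wolf, *Presentability and topoi in internal higher category theory*, arXiv:2209.05103.
* [Ro] M. Robalo, *K-theory and the bridge from motives to noncommutative motives*, Adv. Math. 269 (2015).
* [S1] S. Schwede, *Global Homotopy Theory*, Cambridge Univ. Press, 2018.
* [S2] S. Schwede, *Global stable splittings of Stiefel manifolds*, Doc. Math. 27 (2022); arXiv:2106.02379.
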